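\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[The lightest scalar]{On the lightest scalar in anti-de Sitter compactifications of supergravity}
\author{Claude}
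\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth compactification of eleven-dimensional or type II supergravity to $\AdS_d$, $d\geq 3$, has a scalar field whose mass in AdS units is bounded by an explicit constant. Nothing is assumed about the warping, the fluxes, the topology or supersymmetry. This establishes the AdS moduli conjecture for these vacua. For a stable vacuum with $d=4$, the dual operator has dimension less than $7$ in eleven dimensions and less than $6$ in type II. The proof rests on an exact mass formula: the scalar masses of a warped flux compactification are the eigenvalues of the Hessian of Douglas's effective potential.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Compactifying supergravity on a closed manifold produces infinitely many fields in the remaining dimensions. The scalars among them describe the size and shape of the manifold and the fluxes through it. Their masses decide whether the vacuum is stable, and much of the work on flux compactifications aims at making all of them heavy.

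The usual tool for this problem is an effective potential. Consider a $D$-dimensional metric $e^{2A}g_d+g$, where $g_d$ is a maximally symmetric metric in $d$ dimensions, and $g$ and $A$ are a metric and a function on a closed manifold $M$ of dimension $n=D-d$. Let $\phi$ be the dilaton, let $F$ be the fluxes on $M$, and put $v=e^{dA/2}$. Douglas \cite{Do} proposed the functional
\begin{gather}
\begin{split}
\cV={}&\frac12\int_M\Big[v^2\Big(-R_g+\frac12|\dd\phi|^2+\frac12|F|^2\Big)-\frac{4(d-1)}{d}|\nabla v|^2\Big]dV_g\\
&+\frac{\alpha}{2}\Big(\frac1{G_N}-\int_M v^{2-\frac4d}\,dV_g\Big),
\end{split}
\label{potential}
\end{gather}
in which $v$ is to be eliminated through its own equation and the multiplier $\alpha$ fixes Newton's constant; see also the earlier work \cite{GM}. The critical points of $\cV$ are the vacua, and its second derivatives were meant to give the mass matrix of all the modes. Disconzi, Douglas and Pingali \cite{DDP} proved that $\cV$ is bounded below on a conformal class under an integral bound on the curvature, and gave conditions for solving the equation for $v$.

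Here we ask how sharp a minimum of $\cV$ can be in comparison with its depth. The expected answer is known as the AdS moduli conjecture.

\begin{conjecture}\label{conj}
Every anti-de Sitter vacuum of string theory, of radius $\ell$, has a scalar field with $m^2\ell^2\leq C$, where $C$ does not depend on the vacuum.
\end{conjecture}

A version for weakly coupled supersymmetric vacua was proposed by Becker, Becker and Walcher \cite{BBW}. The general form is due to Gautason, Van Hemelryck and Van Riet \cite{GVV}; see \cite[\S5.8]{VZ} for a review. Holographically, it says that the dual conformal field theory has a non-trivial scalar operator of bounded dimension, so that the bulk theory cannot approach pure gravity. We will prove the conjecture for all smooth vacua of eleven-dimensional and type II supergravity as theorem \ref{main}.

The corresponding statement for spin two, conjectured in \cite{CJVXY}, has recently been disproved: there are smooth $\AdS_4$ vacua of eleven-dimensional supergravity in which the first massive graviton is arbitrarily heavy in AdS units \cite{Col}. The general bounds on the lightest scalar known to us are in terms of that graviton's mass. They were found numerically in \cite{MV}, derived from scattering sum rules in \cite{BBH}, and extended to AdS in \cite{SY}. They give no uniform bound when the graviton becomes heavy. Our bound does not involve the Kaluza--Klein scale.

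Without warping, the bound follows from a familiar scaling argument for the volume (compare \cite[\S3.3]{BBM}). With warping, a rescaling of $g$ violates the Einstein constraints, and one first needs to know which operator governs the scalar masses. The operator for spin two is known in general \cite{BE}, and has been estimated in terms of $\sup|\nabla A|$ \cite{DT}. Scalar spectra are known for unwarped products \cite{DNP,HLZ} and for vacua that come from consistent truncations \cite{MS}. For general warping, the constraints and the kinetic terms were studied in \cite{GM,STUD,DoT,Un}, and we build on these works. Theorem \ref{mass} shows that the masses are exactly the eigenvalues of the Hessian of $\cV$, with all fluxes and Chern--Simons terms included.

Two further observations give the bound. First, a conformal variation of $g$ which is a function of the warp factor can be corrected to an exact solution of the constraints by inverting only the spin-two operator. Second, for a positive power of the warp factor, the inequality behind the no-go theorem of Maldacena and N\'u\~nez \cite{MN} controls every term in the resulting Rayleigh quotient.

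\section{Statement of the results\label{results}}

We use the doubled formalism of \cite{CJLP}, so that the three supergravities can be treated together. The fields are a Lorentzian metric $\bg$, a dilaton $\phi$, and a finite tuple of forms $\bF=(\bF^I)$ of degrees $p_I\geq0$, with dilaton couplings $c_I$. Each index $I$ has a dual index $\bar I$, with $p_{\bar I}=D-p_I$ and $c_{\bar I}=-c_I$. If there is no dilaton, we omit $\phi$ and its variations and put $c_I=0$.

A tuple $\beta$ has \emph{weight} $k$ if $\beta^I$ has degree $p_I-1+k$. For tuples of equal weight we write
\[
(\beta,\beta')=\sum_I e^{c_I\phi}\langle\beta^I,\beta'^I\rangle,\qquad |\beta|^2=(\beta,\beta).
\]
Tuples are regarded as forms with values in a graded Lie algebra having a basis $t_I$ with $t_I$ of degree $1-p_I$. The bracket encodes the Chern--Simons terms, and we put $\dd_F=\dd+[F,\cdot\,]$. We are also given a pairing $\{\beta,\beta'\}=\sum_I\pm\beta^I\wedge\beta'^{\bar I}$, with signs depending on $I$ and on the weights. It is invariant, in the sense that
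\begin{gather}
\dd\{\beta,\beta'\}=\{\dd_F\beta,\beta'\}+\{\beta,\dd_F\beta'\}
\label{leibniz}
\end{gather}
for $\beta$ of weight zero and $F,\beta'$ of weight one. The field equations are
\begin{gather}
\dd\bF+\tfrac12[\bF,\bF]=0,\qquad
\{\beta,\bF\}=(\beta,\bF)\vol_{\bg}\ \text{ for all $\beta$ of weight one},
\label{form_eq}\\
R_{MN}-\tfrac12R\,\bg_{MN}=\tfrac12\partial_M\phi\,\partial_N\phi-\tfrac14|\dd\phi|^2\bg_{MN}+\tfrac14(\iota_M\bF,\iota_N\bF),
\label{einstein}\\
\Box_{\bg}\phi=\tfrac14\sum_I c_Ie^{c_I\phi}\langle\bF^I,\bF^I\rangle .
\label{dilaton}
\end{gather}
The second equation in (\ref{form_eq}) consists of the duality relations $\bF^{\bar I}=\pm e^{c_I\phi}*\bF^I$. We require the relations for $I$ and $\bar I$ to be equivalent. The appendix recalls how eleven-dimensional, type IIA (with any Romans mass) and type IIB supergravity take this form.

A \emph{vacuum} is a smooth solution on $\AdS_d\times M$ with $\bg=e^{2A}g_{\AdS}+g$ which is invariant under the connected isometry group of $\AdS_d$. Here $d\geq3$, $M$ is closed, connected and oriented, $n\geq1$, and $g_{\AdS}$ has radius one. The restriction $F$ of $\bF$ to $M$ determines $\bF$ by duality. We will see that $(g,A,\phi,F)$ is a critical point of $\cV$ with $\alpha=-d(d-1)$.

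Put
\begin{gather*}
\ka=d-2,\qquad dw=e^{\ka A}dV_g,\qquad \bn=e^{2A}\nabla_g,\\
L=-e^{2A}\big(\Delta_g+d\,\langle\nabla A,\nabla\,\cdot\,\rangle\big),\qquad P=L+\ka .
\end{gather*}
Inner products and norms of functions on $M$ are taken in $L^2(dw)$. Then $\langle s,Ls'\rangle=\int_M(\bn s)(s')\,dw$, so $L\geq0$ and $P$ is invertible. The eigenvalues of $L$ are the squared masses of the gravitons \cite{BE}.

Let $\cT$ be the space of smooth triples $\xi=(h,\chi,\omega)$ on $M$, where $h$ is a symmetric $2$-tensor, $\chi$ is a function and $\omega$ is a tuple of weight zero. We write $\hat\xi$ for the variation
\[
\delta g=h,\qquad \delta\phi=\chi,\qquad \delta F=\dd_F\omega,\qquad \delta A=-\frac{\tr h}{2\ka}.
\]
Thus $\omega$ is a variation of the gauge potentials, and $\delta A$ is chosen to keep the measure $dw$ fixed, as in Perelman's work \cite{Pe}. A function $s$ on $M$ will also denote the variation $\delta A=s$ of the warp factor alone. Let $\cH$ be the Hessian of $\cV$ at the vacuum, at fixed $\alpha$. Define quadratic forms on $\cT$ by
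\begin{align}
U(\xi,\xi)&=\max_{s}\ \cH(\hat\xi+s,\hat\xi+s),\label{def_U}\\
K(\xi,\xi)&=\int_M\Big(\frac14|h|^2+\frac{(\tr h)^2}{4\ka}+\frac12\chi^2+\frac12|\omega|^2\Big)dw .\label{def_K}
\end{align}
We will check that the maximum exists, and that $U$ is the Hessian of the effective potential once $v$ has been eliminated at fixed $G_N$. For a vector field $X$ and a tuple $\lambda$ of weight $-1$ on $M$, the corresponding gauge direction is
\[
\cG(X,\lambda)=(\cL_Xg,\ X\phi,\ \iota_XF+\dd_F\lambda)\in\cT,\qquad \cG X=\cG(X,0).
\]
Let $\cC\subset\cT$ be the $K$-orthogonal complement of the gauge directions.

A \emph{scalar mode of squared mass $m^2$} is a perturbation
\begin{gather}
\begin{split}
\delta\bg&=f\,(2a\,e^{2A}g_{\AdS}+h)+a_1\nabla^2f+\dd f\odot a_2,\qquad \delta\phi=f\chi,\\
\delta\bF&=f\beta_0+\dd f\wedge\omega+*\dd f\wedge\beta_1+f\vol_{\AdS}\wedge\,\beta_2,
\end{split}
\label{ansatz}
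\end{gather}
with coefficients which are smooth tensors on $M$, that solves the linearized field equations for every local solution $f$ of $\Box f=m^2f$ on $\AdS_d$. The \emph{normal form} associated with $\xi\in\cT$ is the perturbation with $a=-\tr h/2\ka$, $a_1=a_2=0$ and $\beta_0=\dd_F\omega$, where $\beta_1,\beta_2$ are determined by duality.

\begin{theorem}\label{mass}
Consider any vacuum of (\ref{form_eq})--(\ref{dilaton}).

\noindent (1) Every scalar mode can be brought to normal form by an infinitesimal diffeomorphism. The normal form associated with $\xi$ is a scalar mode of squared mass $m^2$ if and only if
\begin{gather}
\xi\in\cC\quad\text{and}\quad U(\xi,\xi')=m^2K(\xi,\xi')\ \text{ for all }\xi'\in\cT.
\label{eigen}
\end{gather}
In that case, if $\xi\neq0$ and $f$ is not constant, the perturbation is not pure gauge.

\noindent (2) The eigenvalues of (\ref{eigen}) are discrete, bounded below and of finite multiplicity. The eigenvectors form an orthogonal basis of the $L^2$ closure of $\cC$, and on $\cC$ the form $U$ is given by the expansion in this basis. In particular, the lowest eigenvalue is
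\[
m_0^2=\min_{0\neq\xi\in\cC}\frac{U(\xi,\xi)}{K(\xi,\xi)}.
\]
\end{theorem}

Call a mode a \emph{singlet} if $\xi\neq0$ and $\xi$ is invariant under all diffeomorphisms of $M$ that preserve $(g,A,\phi,F)$. Our main result is the following.

\begin{theorem}\label{main}
Every vacuum of eleven-dimensional, type IIA or type IIB supergravity has a singlet scalar mode with $m^2<m_*^2$, where $m_*^2=\Delta_*(\Delta_*-d+1)$ and:

\noindent (1) in eleven dimensions, $\Delta_*=5,7,9,12,15$ for $d=3,4,5,6,7$ respectively, and there are no vacua with $d\geq8$;

\noindent (2) in type II, $\Delta_*=5$ for $d=3$ and $\Delta_*=2(d-1)$ for $d\geq4$.

\noindent In all cases $m^2<\frac{15}{4}(d-1)^2$. The mode can be chosen with $(\tr h,\chi)\neq0$, so that it changes the volume element of $M$ or the dilaton.
\end{theorem}

Therefore either the vacuum violates the Breitenlohner--Freedman bound $m^2\geq-(d-1)^2/4$, or the dual theory has a singlet scalar operator of dimension less than $\Delta_*\leq\frac52(d-1)$. The argument applies to other theories as well.

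\begin{prop}\label{general}
Let $n\geq2$. Suppose that there is a real number $u$ such that
\begin{gather}
b_I:=p_I-1+(D-2)\,u\,c_I\geq0\quad\text{ whenever }p_I\leq n.
\label{sign}
\end{gather}
Then every vacuum of (\ref{form_eq})--(\ref{dilaton}) has a singlet scalar mode with $m^2\leq C$, where $C$ depends only on $d$, $n$, $u$ and the $b_I$.
\end{prop}

\subsection{Discussion of the hypotheses}

Condition (\ref{sign}) says that each flux sources the function $A+u\phi$ with the same sign. It is the condition under which the argument of \cite{MN} excludes de Sitter vacua. So a theory in which this argument works cannot make all its scalars heavy in AdS either. An example in section \ref{examples} shows that (\ref{sign}) cannot be dropped.

The restriction to smooth classical solutions matters, and we do not prove conjecture \ref{conj} beyond it. We have left out the source term $T_{\mathrm{st}}$ of \cite{Do,DDP}. Vacua with singular orientifold planes, such as those of \cite{DGKT}, are not covered, and neither are vacua that rely on quantum corrections, such as those of \cite{KKLT}. D6-branes and O6-planes are covered when they lift to smooth geometry in eleven dimensions, as the O6-planes of \cite{Col} do.

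We do not claim that the constants are optimal. The volume mode of a Freund--Rubin vacuum has dimension $2(d-1)$, and we do not know whether this value bounds the lightest scalar of every warped vacuum in eleven dimensions. Because the light mode is a singlet, it cannot be removed by taking a quotient of $M$ by symmetries of the vacuum.

\section{Proof of theorem \ref{mass}}

We first make the Hessian precise. For a tuple $C$ of weight zero on $M$, let $F_C$ be the value at $t=1$ of the solution of $\partial_tF_t=\dd_{F_t}C$ with $F_0=F$. It again satisfies $\dd F_C+\frac12[F_C,F_C]=0$. Its variation with respect to $C$ is $\dd_{F_C}\omega$, where $\omega=\delta C+O(|C||\delta C|)$. We regard $\cV$ as a function of $(g,A,\phi,C)$. At a critical point, $\cH$ is then a symmetric form, equal to the linearization of the first variation. We will also use Cartan's formula, which for solutions of the first equation in (\ref{form_eq}) reads $\cL_XF=\dd_F\iota_XF$.

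We denote points of $\AdS_d$ by $x$ and use the indices $\mu,\nu$ on $\AdS_d$ and $i,j$ on $M$. The number of \emph{legs} of a form is its degree along $\AdS_d$.

\subsection{The linearized equations}

Let $f$ be any function on an open subset of $\AdS_d$, let $\xi=(h,\chi,\omega)\in\cT$, and let $a$ be a function on $M$. Consider the fields
\begin{gather}
A+\ve fa,\qquad g+\ve fh,\qquad \phi+\ve f\chi,\qquad \bF'=F+\ve\,\dd_F(f\omega).
\label{family}
\end{gather}
The components of $\bF'$ have $0$ or $1$ legs. Let $\bF''$ be its dual, whose components have $d$ or $d-1$ legs, and put $\bF=\bF'+\bF''$. Since $d\geq3$, the two parts do not overlap, and the duality relation becomes
\begin{gather}
\{\beta,\bF''\}=(\beta,\bF')\vol_\bg\quad\text{for all $\beta$ of weight one}.
\label{dual}
\end{gather}

\begin{lemma}\label{action}
To first order in $\ve$, the field equations for (\ref{family}) hold if and only if
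\[
S=\int\Big(R_\bg-\frac12|\dd\phi|^2-\frac12|\bF'|^2\Big)\vol_\bg
\]
is stationary under all compactly supported variations of $\bg$ and $\phi$, and under $\delta\bF'=\dd_{\bF'}\beta$ for all compactly supported $\beta$ of weight zero.
\end{lemma}

\begin{proof}
We have $\dd\bF'+\frac12[\bF',\bF']=O(\ve^2)$. Also $[\bF'',\bF'']=0$, because $2d-2>d$. So the first equation in (\ref{form_eq}) reduces to $\dd_{\bF'}\bF''=0$. By (\ref{leibniz}) and (\ref{dual}), this is equivalent to
\[
0=\int\{\dd_{\bF'}\beta,\bF''\}=\int(\dd_{\bF'}\beta,\bF')\vol_\bg\quad\text{for all }\beta .
\]
In Lorentzian signature the Hodge star reverses the sign of $|\beta|^2$ and preserves $(\iota_M\beta,\iota_N\beta)-\frac12|\beta|^2\bg_{MN}$. Mixed terms $(\iota_M\bF',\iota_N\bF'')$ can occur only for $d=3$, between components with one and two legs, and then they are $O(\ve^2)$. Hence
\[
\tfrac14(\iota_M\bF,\iota_N\bF)=\tfrac12(\iota_M\bF',\iota_N\bF')-\tfrac14|\bF'|^2\bg_{MN}+O(\ve^2),
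\]
and the right hand side of (\ref{dilaton}) equals $\frac12\sum c_Ie^{c_I\phi}\langle\bF'^I,\bF'^I\rangle$. These are the expressions obtained by varying $S$.
\end{proof}

For fields independent of $x$, formula (\ref{scalar}) and an integration by parts show that $S$ equals $-2\cV$ per unit volume of $\AdS_d$, up to a constant, with $\alpha=-d(d-1)$. In particular the vacuum is a critical point of $\cV$.

We now compute $\delta S$ for (\ref{family}), modulo $O(\ve^2)$. Let $E_{MN}$ be the left hand side of (\ref{einstein}) minus the right hand side, so that a variation of the metric gives $\delta S=-\int E^{MN}\delta\bg_{MN}\vol_\bg$. There are four types of variation.

\medskip
\noindent\emph{(a) Trace-free variations of $\bg_{\mu\nu}$.} The components $\mu\nu$ of the stress tensor are pure trace to first order. By (\ref{ric1}), the trace-free part of $E_{\mu\nu}$ is that of $-\ve(\ka a+\frac12\tr h)\nabla_\mu\nabla_\nu f$. In what follows we take
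\begin{gather}
a=-\tr h/2\ka,
\label{frame}
\end{gather}
so that it vanishes.

\medskip
\noindent\emph{(b) Variations of $\bg_{\mu i}$.} By (\ref{ric3}), $E_{\mu i}=\ve\,\partial_\mu f\,J_i$, where
\[
J_i=\tfrac12e^{-\ka A}\nabla^j\Big(e^{\ka A}\big(h_{ij}+\ka^{-1}(\tr h)g_{ij}\big)\Big)-\tfrac12\chi\,\partial_i\phi-\tfrac12(\omega,\iota_iF).
\]
Integrating by parts,
\begin{gather}
\int_MJ(X)\,dw=-K(\xi,\cG X).
\label{momentum}
\end{gather}

\medskip
\noindent\emph{(c) Variations $\beta$ with at least one leg.} Those with two or more legs do not contribute. For $\beta=q\wedge\lambda$, where $q$ is a one-form on $\AdS_d$, the component of $\dd_{\bF'}\beta$ with one leg is $-q\wedge\dd_F\lambda+O(\ve)$. It pairs with $\ve\,\dd f\wedge\omega$, giving
\begin{gather}
\delta S=2\ve\,K\big(\xi,\cG(0,\lambda)\big)\int_{\AdS}\langle q,\dd f\rangle .
\label{gauss}
\end{gather}

\medskip
\noindent\emph{(d) The remaining variations.} These are spanned by $q(x)(\hat\xi'+s)$, where $q$ is a function on $\AdS_d$ and $\xi'=(h',\chi',\omega')$; for the forms this means $\beta=q\omega'$. The terms of $\delta S$ without $x$-derivatives are, at each $x$, the first variation of $-2\cV$ at the fields (\ref{family}). They contribute $-2\ve qf\,\cH(\hat\xi,\hat\xi'+s)$.

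For the terms with $x$-derivatives, (\ref{ric1}), (\ref{ric2}) and (\ref{frame}) give the contributions $-\ve a\Box f\,(g_{\AdS})_{\mu\nu}$ to $R_{\mu\nu}$, $-\frac12\ve e^{-2A}\Box f\,h_{ij}$ to $R_{ij}$, and hence $-2\ve e^{-2A}a\Box f$ to $R_\bg$. They cancel in $E_{\mu\nu}$, and in $E_{ij}$ they add up to
\[
-\tfrac12\ve\,e^{-2A}\Box f\,\big(h_{ij}+\ka^{-1}(\tr h)g_{ij}\big).
\]
The dilaton and the forms contribute $-\ve\langle\dd q,\dd f\rangle\int_M(\chi\chi'+(\omega,\omega'))\,dw$. Altogether,
\begin{gather}
\delta S=2\ve\int_{\AdS}q\,\Big(\Box f\;K(\xi,\xi')-f\,\cH(\hat\xi,\hat\xi'+s)\Big).
\label{dynamical}
\end{gather}

\subsection{Eliminating the warp factor}

The next lemma shows that the equation for the warp factor is a consequence of the constraint $\xi\in\cC$. It also shows that the operator $\cG^*\cG$ can be inverted on gradients by means of $P$, which is what we will need in section \ref{proof_main}.

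\begin{lemma}\label{identities}
For all $\xi\in\cT$, all functions $s,s'$ and all $(X,\lambda)$,
\begin{align}
\cH(s,s')&=-d(d-1)\langle s,Ps'\rangle,\label{id1}\\
\cH(\hat\xi,s)&=-d\,K(\xi,\cG\bn s),\label{id2}\\
K\big(\cG\bn s,\cG(X,\lambda)\big)&=\frac{d-1}{\ka}\int_MX(Ps)\,dw.\label{id3}
\end{align}
Moreover, $U(\cG(X,\lambda),\,\cdot\,)=0$.
\end{lemma}

\begin{proof}
The derivative of $\cV$ in the direction $s$ is $\frac d2\int_Ms\,e^{dA}\mathcal E\,dV_g$, where
\[
\mathcal E=-R_g+2(d-1)\Delta_gA+d(d-1)|\nabla A|^2+\tfrac12|\dd\phi|^2+\tfrac12|F|^2+\ka(d-1)e^{-2A}.
\]
The derivative of $\mathcal E$ in the direction $s'$ is $-2(d-1)e^{-2A}Ps'$. This proves (\ref{id1}).

For (\ref{id2}) we use the invariance of $S$ under diffeomorphisms, at the fields (\ref{family}), (\ref{frame}) with $f$ and $\xi$ arbitrary. Let $Z$ be a compactly supported vector field on $\AdS_d$ and put $Y=sZ$. Then $\cL_Y\bF'=\dd_{\bF'}\iota_Y\bF'+O(\ve^2)$, and both $\iota_Y\bF'$ and $Y(\phi+\ve f\chi)$ are $O(\ve)$. Since the vacuum solves the field equations, these variations contribute only $O(\ve^2)$ to $\delta S$.

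To order zero, $\cL_Y\bg$ has three parts: a trace-free part along $\AdS_d$, which does not contribute by (a); the variation $\delta A=d^{-1}s\dv Z$; and the mixed components $e^{2A}Z_\mu\partial_is$. By (\ref{dynamical}) and (\ref{momentum}),
\[
0=\int_{\AdS}\Big(-\frac2d\,f\dv Z\ \cH(\hat\xi,s)+2\,Z(f)\,K(\xi,\cG\bn s)\Big).
\]
An integration by parts gives (\ref{id2}).

Finally, $\cV$ is invariant under diffeomorphisms of $M$, and $\omega=\dd_F\lambda$ does not change $F$. Hence the variation $\widehat{\cG(X,\lambda)}+s_X$ lies in the kernel of $\cH$, where
\[
s_X=X(A)+\ka^{-1}\dv_gX=\ka^{-1}e^{-\ka A}\dv_g(e^{\ka A}X).
\]
Pairing it with $s$ and using (\ref{id1}) and (\ref{id2}) gives (\ref{id3}). The maximum in (\ref{def_U}) exists by (\ref{id1}). It does not change when a gauge direction is added to $\xi$, because $s_X$ can be absorbed into $s$. This proves the last assertion.
\end{proof}

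Define a second order differential operator $j$ from $\cT$ to functions by $\langle j\xi,s\rangle=K(\xi,\cG\bn s)$. It vanishes on $\cC$. By (\ref{id1}) and (\ref{id2}), the maximum in (\ref{def_U}) is attained at $s=-(d-1)^{-1}P^{-1}j\xi$, and
\begin{gather}
U(\xi,\xi')=\cH(\hat\xi,\hat\xi')+\frac{d}{d-1}\langle j\xi,P^{-1}j\xi'\rangle .
\label{U_formula}
\end{gather}
Since $\langle j\xi,1\rangle=0$, the maximizer has mean zero. It therefore solves both the linearized equation for $v$ and the linearized constraint on $G_N$, with $\delta\alpha=0$. As $P$ is invertible and $\langle1,P^{-1}1\rangle\neq0$, the implicit function theorem determines $(v,\alpha)$ from these two equations near the vacuum, and $U$ is the Hessian of the resulting effective potential.

\medskip
\noindent\emph{Proof of theorem \ref{mass}-(1)}: Take a scalar mode (\ref{ansatz}). A diffeomorphism $b\,\nabla f$, with $b$ a function on $M$, removes $a_1$. A diffeomorphism $fX$ then removes $a_2$. Both preserve the form (\ref{ansatz}). The component of the first equation in (\ref{form_eq}) with one leg gives $\beta_0=\dd_F\omega$, and duality determines $\beta_1,\beta_2$. So the mode is of the form (\ref{family}). The equation $\Box f=m^2f$ has local solutions whose Hessian is not pure trace, so (a) forces (\ref{frame}). This is the normal form.

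By lemma \ref{action} and (\ref{momentum})--(\ref{dynamical}), the normal form is a scalar mode if and only if $\xi\in\cC$ and
\[
\cH(\hat\xi,\hat\xi'+s)=m^2K(\xi,\xi')\quad\text{for all }\xi',s.
\]
For $\xi\in\cC$ the left hand side is $U(\xi,\xi')$, by (\ref{id2}) and (\ref{U_formula}). This gives (\ref{eigen}).

Suppose that the mode is the Lie derivative of the vacuum along a vector field $Y$, and let $X(x)$ be the component of $Y$ along $M$. Then $fh=\cL_Xg$ and $f\chi=X\phi$. The component of $\delta\bF$ with one leg gives $\partial_\mu f\,\omega=\iota_{\partial_\mu X}F$. Hence $\partial_\mu f\,\xi=\cG(\partial_\mu X)$. Since $\xi\in\cC$, it follows that $\partial_\mu f\,K(\xi,\xi)=0$. \hfill$\qed$

\medskip
\noindent\emph{Proof of theorem \ref{mass}-(2)}: Let $\mathcal U$ be the operator defined by $K(\mathcal U\xi,\xi')=U(\xi,\xi')$. By (\ref{U_formula}) it is the sum of a second order differential operator and a non-negative pseudodifferential operator of order two. Let $\cG^*$ be the adjoint of $\cG$, for $K$ and any $L^2$ product on pairs $(X,\lambda)$. Then $\cC=\ker\cG^*$.

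The principal symbol of $\cG^*$ vanishes exactly where those of $\dv h+\ka^{-1}\nabla\tr h$ and $\dd^*\omega$ do. By (\ref{principal}), the principal symbol of the first term in (\ref{U_formula}) is positive definite on this subspace. By compactness of the unit cotangent bundle, for large $t$ the operator
\[
\mathcal M=\mathcal U+t\,\cG\cG^*
\]
has positive definite principal symbol. It is self-adjoint, so it has an orthonormal basis of smooth eigenvectors, with eigenvalues that tend to $+\infty$ (proposition \ref{elliptic}).

By lemma \ref{identities}, $\mathcal U\cG=0$, and therefore $\cG^*\mathcal U=0$. Thus $\mathcal U$ and $\cG\cG^*$ commute with $\mathcal M$. If $\mathcal M\xi=e\xi$ with $e\neq0$, then
\[
\xi=e^{-1}\mathcal U\xi+e^{-1}t\,\cG\cG^*\xi
\]
splits $\xi$ into an eigenvector in $\cC$ and an eigenvector in the image of $\cG$. If $e=0$, then $\cG^*\cG\cG^*\xi=0$, and so $\xi\in\cC$. We may therefore choose the basis so that each element lies either in $\cC$ or in the image of $\cG$. The expansion of an element of $\cC$ involves only the former, and $\mathcal M=\mathcal U$ on $\cC$. The assertions follow. \hfill$\qed$

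\section{Proof of theorem \ref{main}\label{proof_main}}

Fix a real number $u$, with $u=0$ if there is no dilaton, and define $b_I$ as in (\ref{sign}). Put
\begin{gather*}
B=A+u\phi,\qquad \rho=\frac{D-2}{\ka},\qquad \theta=\frac{D-2}{d-1},\qquad N=n+2\ka(D-2)u^2,\\
e_I=\tfrac12e^{2A+c_I\phi}\langle F^I,F^I\rangle,\qquad \tau_I=\frac{b_I\,e_I}{D-2},\qquad \Gamma_I=2(D-2)+2\ka b_I .
\end{gather*}
The Einstein equation along $\AdS_d$ and the dilaton equation for the vacuum are
\[
LA=d-1-\sum_I\frac{p_I-1}{D-2}\,e_I,\qquad L\phi=-\sum_Ic_Ie_I .
\]
Therefore
\begin{gather}
LB=d-1-\sum_I\tau_I .
\label{MN}
\end{gather}

\subsection{A family of solutions of the constraints}

\begin{lemma}\label{trial}
Let $\psi,\Phi$ be smooth functions on $M$ with $\dd\Phi=\dd\psi+\ka\psi\,\dd B$. Put $\gamma=-2(D-2)u$ and
\[
\xi_0=(2\psi g,\ \gamma\psi,\ 0),\qquad \xi=\xi_0+\theta\,\cG\bn P^{-1}\Phi .
\]
Then $\xi\in\cC$, and
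\begin{align}
\rho^{-1}K(\xi,\xi)&=N\|\psi\|^2-\theta\,\langle\Phi,LP^{-1}\Phi\rangle,\label{K_trial}\\
\rho^{-1}U(\xi,\xi)&=(N-2\rho)\langle\psi,L\psi\rangle+\sum_I\Gamma_I\langle\psi,\tau_I\psi\rangle+\frac{d\,\theta}{\ka}\langle\Phi,L^2P^{-1}\Phi\rangle .\label{U_trial}
\end{align}
\end{lemma}

\begin{proof}
Note that $\rho=1+n/\ka$ and $\gamma/2=-\rho\ka u$. From (\ref{def_K}) we get $K(\xi_0,\xi_0)=\rho N\|\psi\|^2$, and
\begin{gather}
\begin{split}
K\big(\xi_0,\cG(X,\lambda)\big)&=\rho\int_M\psi\,\big(\dv_gX-\ka u\,X\phi\big)\,dw\\
&=-\rho\int_M\big(X\psi+\ka\psi\,XB\big)\,dw=-\rho\int_MX\Phi\,dw .
\end{split}
\label{gradient}
\end{gather}
Since $\theta(d-1)/\ka=\rho$, equations (\ref{id3}) and (\ref{gradient}) show that $\xi\in\cC$. Then $K(\xi,\xi)=K(\xi_0,\xi)$, and (\ref{gradient}) with $X=\theta\bn P^{-1}\Phi$ gives (\ref{K_trial}).

By lemma \ref{identities}, $U(\xi,\xi)=U(\xi_0,\xi_0)$. By (\ref{gradient}), $j\xi_0=-\rho L\Phi$. So the second term in (\ref{U_formula}) is $\rho$ times the last term in (\ref{U_trial}). It remains to compute $\cH(\hat\xi_0,\hat\xi_0)$. This is the coefficient of $t^2$ in $2\cV$ along the path
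\[
g_t=e^{2t\psi}g,\qquad A_t=A-\frac{n}{\ka}t\psi,\qquad \phi_t=\phi+t\gamma\psi,\qquad F_t=F,
\]
on which $dw$ is constant. By (\ref{conformal}), $2\cV$ equals a constant plus
\[
\int_M\Big[e^{-2\rho t\psi}\big(W_0+t\,W_1(\psi)+t^2Q\,(\bn\psi)(\psi)\big)+\sum_Ie_I\,e^{-2(\rho+b_I)t\psi}\Big]dw .
\]
Here $W_0$ is a function and $W_1$ is a vector field, both independent of $\psi$, and
\[
Q=\frac{\gamma^2}{2}-(n-1)(n-2)+2d(n-1)\frac n\ka-d(d-1)\frac{n^2}{\ka^2}=\rho(N-2\rho).
\]
The coefficient of $t^2$ is
\[
Q\langle\psi,L\psi\rangle+\int_M\Big[2\rho^2W_0\psi^2-2\rho\,\psi W_1(\psi)+2\sum_I(\rho+b_I)^2e_I\psi^2\Big]dw .
\]
The coefficient of $t$ vanishes for every function $\psi$, because the vacuum is a critical point. Applying this to the function $\psi^2$ gives
\[
\int_M\Big[-2\rho W_0\psi^2+2\psi W_1(\psi)-2\sum_I(\rho+b_I)e_I\psi^2\Big]dw=0 .
\]
Adding $\rho$ times this identity eliminates $W_0$ and $W_1$, and leaves
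\[
\cH(\hat\xi_0,\hat\xi_0)=Q\langle\psi,L\psi\rangle+2\sum_I(\rho+b_I)b_I\int_Me_I\psi^2\,dw .
\]
Since $2(\rho+b_I)b_Ie_I=\rho\,\Gamma_I\tau_I$, this proves (\ref{U_trial}).
\end{proof}

\subsection{The estimate}

Assume (\ref{sign}), so that all $\tau_I\geq0$. Let $\Gamma$ be the largest $\Gamma_I$ with $p_I\leq n$. The other components of $F$ vanish, and by (\ref{MN}) there is no vacuum if all components vanish. Choose $r>1$ and put $k=\ka/(r-1)$. Let $\psi$ be the positive multiple of $e^{kB}$ with $\|\psi\|=1$. Then lemma \ref{trial} applies with $\Phi=r\psi$. Define
\[
z=\ka^{-1}\langle\psi,L\psi\rangle,\qquad y=\langle\psi,LP^{-1}\psi\rangle .
\]
We have $\langle\psi,L^2P^{-1}\psi\rangle=\ka(z-y)$. Jensen's inequality, for the concave function $t/(t+\ka)$ and the spectral measure of $\psi$, gives
\begin{gather}
0\leq y\leq\frac{z}{1+z}.
\label{jensen}
\end{gather}
Since $\dd\psi=k\psi\,\dd B$, we also have $\langle\psi^2,LB\rangle=\frac2k\langle\psi,L\psi\rangle=2(r-1)z$. Multiplying (\ref{MN}) by $\psi^2$ and integrating therefore gives
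\begin{gather}
0\leq\sum_I\langle\psi,\tau_I\psi\rangle=d-1-2(r-1)z .
\label{key}
\end{gather}
This one identity bounds both the flux energy and the gradient of $\psi$. Substituting in (\ref{K_trial}) and (\ref{U_trial}),
\begin{gather}
\rho^{-1}K(\xi,\xi)=N-\theta r^2y,\qquad
\rho^{-1}U(\xi,\xi)\leq(d-1)\Gamma-C_1z-d\,\theta r^2y,
\label{bounds}
\end{gather}
where
\[
C_1=2(r-1)\Gamma+2(D-2)-\ka N-d\,\theta r^2 .
\]

The vector $\xi$ is invariant under the symmetries of the vacuum, and these commute with $\mathcal M$. So the projections of $\xi$ onto the eigenspaces are invariant as well. If $\xi\neq0$, then by theorem \ref{mass} the lowest non-zero projection $\xi'$ is a singlet mode with
\begin{gather}
m^2\leq U(\xi,\xi)/K(\xi,\xi).
\label{rayleigh}
\end{gather}
Furthermore $K(\xi_0,\xi')=K(\xi,\xi')\neq0$, so this mode has $(\tr h,\chi)\neq0$.

\medskip
\noindent\emph{Proof of proposition \ref{general}}: Since $n(d-1)-(D-2)=(n-1)\ka>0$, we have $N\geq n>\theta$. Choose $r>1$ with $\theta r^2<N$. By (\ref{jensen}), (\ref{key}), (\ref{bounds}) and (\ref{rayleigh}), $\xi\neq0$ and
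\[
m^2\leq\frac{d-1}{N-\theta r^2}\Big(\Gamma+\frac{|C_1|}{2(r-1)}\Big).\eqno\qed
\]

\medskip
\noindent\emph{Proof of theorem \ref{main}}: Put $C_2=(m_*^2-d)\theta r^2$, and suppose that $C_1,C_2>0$. By (\ref{jensen}),
\[
C_2y-C_1z\leq C_1+C_2-\Big(\frac{C_2}{1+z}+C_1(1+z)\Big)\leq\big(\sqrt{C_2}-\sqrt{C_1}\big)^2 .
\]
It follows from (\ref{bounds}) that $U(\xi,\xi)<m_*^2K(\xi,\xi)$, provided that
\begin{gather}
\big(\sqrt{C_2}-\sqrt{C_1}\big)^2<C_3:=m_*^2N-(d-1)\Gamma .
\label{criterion}
\end{gather}
In that case $\xi\neq0$, and (\ref{rayleigh}) gives the required mode. It remains to check (\ref{criterion}).

In eleven dimensions take $u=0$ and $r=4/3$. Then $N=n$, and $b_I=3,6$ for the forms of degree $4,7$. The latter occurs only for $d\leq4$. If $d\geq8$ then $F=0$, and integrating (\ref{MN}) gives a contradiction.

In type II take $u=1/4$ and $r=3/2$, so that $B$ is the warp factor in the string frame. Then $N=8$. We have $b_I=4$ for every Ramond--Ramond form, including the Romans mass, $b_I=0$ for $H_3$, and $b_I=8$ for $H_7$. The last occurs only for $d=3$.

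The resulting constants are in the table, where $C_4$ is an integer larger than the left hand side of (\ref{criterion}). In each row $C_4<C_3$.
\[
\begin{array}{c|c|ccc|cc|cc}
D&d&N&\Gamma&m_*^2&C_1&C_2&C_4&C_3\\ \hline
11&3&8&30&15&6&96&55&60\\
11&4&7&42&28&32/3&128&65&70\\
11&5&6&36&45&4&160&114&126\\
11&6&5&42&84&34/5&1248/5&175&210\\
11&7&4&48&135&34/3&1024/3&229&252\\ \hline
10&3&8&32&15&13&108&47&56\\
10&4&8&32&18&8&84&41&48\\
10&5&8&40&32&19/2&243/2&64&96
\end{array}
\]
In type II with $d\geq6$ we have $\Gamma=8d$ and $m_*^2=2(d-1)^2$, so
\[
C_1=32-\frac{18d}{d-1},\qquad C_2=36(d-1)-\frac{18d}{d-1},\qquad C_3=8(d-1)(d-2).
\]
Then $0<C_1<C_2<C_3$, which implies (\ref{criterion}). \hfill$\qed$

\subsection{Remarks}

The effective potential was introduced in \cite{Do} because the unwarped potential has infinitely many negative conformal directions. Theorem \ref{mass} confirms that eliminating the warp factor removes this problem at every vacuum, for all variations of the metric and the fluxes. The Hessian is bounded below and has finite index. Moreover, the scalar modes satisfy the Breitenlohner--Freedman bound exactly when $U\geq-\frac14(d-1)^2K$ on $\cC$.

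The positivity of $K$ also restricts the warp factor, without any use of (\ref{sign}). Take $u=0$, $\psi=1$ and $\Phi=\ka A$ in (\ref{K_trial}). Let $\lambda_1$ be the first positive eigenvalue of $L$. The variance of $A$ with respect to the normalized measure $dw$ then satisfies
\[
\operatorname{Var}(A)\leq\frac{n(d-1)}{(d-2)^2(D-2)}\Big(1+\frac{d-2}{\lambda_1}\Big).
\]
For $D=11$ and $d=4$ the right hand side is $\frac7{12}(1+2/\lambda_1)$. So a large variance of the warp factor forces a massive graviton which is light in AdS units.

\section{Examples\label{examples}}

Consider a Freund--Rubin vacuum, with $A$ and $\phi$ constant and a single flux of degree $n$. Take $u=0$. Then $\sum\tau_I=d-1$ and $\Gamma=2n(d-1)$. Lemma \ref{trial} applies to any eigenfunction $\psi=\Phi$ of $L$, with eigenvalue $e$, and gives
\[
\frac{U(\xi,\xi)}{K(\xi,\xi)}=\frac{(n-2\rho)e+2n(d-1)^2+\dfrac{d\,\theta e^2}{\ka(e+\ka)}}{n-\dfrac{\theta e}{e+\ka}} .
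\]
For $e=0$ this is $2(d-1)^2$, the squared mass of the volume mode. For the first harmonics on $\AdS_4\times S^7$, where $e=7/4$, it is $91/4$. For those on $\AdS_5\times S^5$, where $e=5$, it is $45$. These values correspond to the dimensions $13/2$ and $9$ in the known spectra \cite{DNP,KRN}. They test all the coefficients in (\ref{K_trial}) and (\ref{U_trial}) with $u=0$, including the non-local terms.

Proposition \ref{general} applies to the two-derivative actions of the non-supersymmetric ten-dimensional strings, with the gauge fields set to zero. The dilaton potential is treated as a form of degree zero. For the $SO(16)\times SO(16)$ string the couplings of the forms of degree $0,3,7$ are $c_I=\frac52,-1,1$, and $u=1/4$ gives $b_I=4,0,8$. For the $USp(32)$ string they are $c_I=\frac32,1,-1$, and the same $u$ gives $b_I=2,4,4$.

Finally, consider six-dimensional Einstein--Maxwell theory with a positive cosmological constant and no dilaton. The form of degree zero has $b_I=-1$, so (\ref{sign}) fails. By tuning the flux, the vacua $\AdS_4\times S^2$ can be made to approach the Minkowski vacuum of \cite{RSS}, in which all scalars are massive. The AdS radius tends to infinity while the masses stay bounded away from zero. Thus the conclusion of proposition \ref{general} fails as well.

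\appendix

\section{Conventions and summary of formulae}

\subsection{Curvature}

The signature is $-+\cdots+$, and $\Delta_g=\nabla^i\nabla_i$. Forms of degree $p$ are contracted with a factor $1/p!$. The symbol $\Box$ without a subscript is the wave operator of $g_{\AdS}$.

For $\bg=e^{2A}g_{\AdS}+g$ with $A,g$ independent of $x$,
\begin{gather}
R_\bg=R_g-d(d-1)e^{-2A}-2d\,\Delta_gA-d(d+1)|\nabla A|^2,
\label{scalar}
\end{gather}
and $R_{\mu\nu}=(LA-d+1)(g_{\AdS})_{\mu\nu}$.

Now let $A$ and $g$ depend on $x$, and put $\sigma=\ka A+\frac12\log\det g$. Let $R^0$ be the Ricci tensor computed with $x$ frozen. Modulo terms quadratic in $x$-derivatives,
\begin{align}
R_{\mu\nu}&=R^0_{\mu\nu}-\nabla_\mu\nabla_\nu\sigma-(\Box A)(g_{\AdS})_{\mu\nu},\label{ric1}\\
R_{ij}&=R^0_{ij}-\tfrac12e^{-2A}\Box g_{ij},\label{ric2}\\
R_{\mu i}&=\tfrac12e^{-\ka A}\nabla^j\Big(e^{\ka A}\big(\partial_\mu g_{ij}+\ka^{-1}g_{ij}\tr\partial_\mu g\big)\Big)-\frac{d-1}{\ka}\partial_i\partial_\mu\sigma .\label{ric3}
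\end{align}
The last formula is the contracted Codazzi equation; compare \cite[\S2.2]{Un}.

For $\tilde g=e^{2\varphi}g$ and any function $\tilde A$, an integration by parts gives
\begin{gather}
\begin{split}
\int_Me^{d\tilde A}R_{\tilde g}\,dV_{\tilde g}=\int_Me^{d\tilde A+(n-2)\varphi}\Big(R_g&+2d(n-1)\langle\nabla\tilde A,\nabla\varphi\rangle\\
&+(n-1)(n-2)|\nabla\varphi|^2\Big)dV_g .
\end{split}
\label{conformal}
\end{gather}

Modulo terms containing at most one derivative of the variation, the quadratic part of $-\int e^{dA}(R_g+d(d-1)|\nabla A|^2)\,dV_g$ under $\delta g=h$, $\delta A=a$ is the integral, against $e^{dA}dV_g$, of
\begin{gather*}
\tfrac14|\nabla h|^2-\tfrac14|\nabla\tr h|^2+\tfrac12\langle\nabla\tr h,\dv h\rangle-\tfrac12|\dv h|^2\\
+\,d\,\langle\nabla a,\dv h-\nabla\tr h\rangle-d(d-1)|\nabla a|^2 .
\end{gather*}
Setting $a=-\tr h/2\ka$ we obtain, modulo such terms,
\begin{gather}
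\begin{split}
\cH(\hat\xi,\hat\xi)=\int_Me^{dA}\Big(&\frac14|\nabla h|^2+\frac{|\nabla\tr h|^2}{4\ka}-\frac12\big|\dv h+\ka^{-1}\nabla\tr h\big|^2\\
&+\frac12|\nabla\chi|^2+\frac12|\dd\omega|^2\Big)dV_g .
\end{split}
\label{principal}
\end{gather}

\subsection{The three supergravities}

The following descriptions are taken from \cite{CJLP,LLPS,BKORV}.

In eleven dimensions there is no dilaton and $\bF=(F_4,F_7)$. The only non-zero bracket is $[t_4,t_4]=t_7$. On weight one the pairing is $\{\beta,\beta'\}=\beta_4\wedge\beta'_7-\beta_7\wedge\beta'_4$. Equations (\ref{form_eq}) are
\[
\dd F_4=0,\qquad \dd F_7+\tfrac12F_4\wedge F_4=0,\qquad F_7=*F_4 .
\]
On weight zero, $\dd_F(\omega_3,\omega_6)=(\dd\omega_3,\ \dd\omega_6-F_4\wedge\omega_3)$.

In type II we use the Einstein frame. The tuple consists of $H_3$ and $H_7$, with $c_I=-1$ and $1$, and of the Ramond--Ramond forms $F_p$, with $c_I=(5-p)/2$. Here $0\leq p\leq10$, and $p$ is even in type IIA and odd in type IIB. The non-zero brackets are $[t_{H_3},t_p]=\pm t_{p+2}$ and $[t_p,t_{8-p}]=\pm t_{H_7}$. The first equation in (\ref{form_eq}) consists of
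\[
\dd H_3=0,\qquad \dd F_{p+2}=H_3\wedge F_p,\qquad \dd H_7=\tfrac12\sum_p\pm F_p\wedge F_{8-p}.
\]
The pairing is the wedge product on $(H_3,H_7)$ and the Mukai pairing on the Ramond--Ramond forms. Its invariance (\ref{leibniz}) expresses the invariance of the Mukai pairing under $B$-field transformations, and fixes the signs in the last equation.

\subsection{Elliptic operators}

We used the following standard result; see \cite[\S8]{Sh}.

\begin{prop}\label{elliptic}
Let $\mathcal M$ be a formally self-adjoint classical pseudodifferential operator of positive order, acting on sections of a vector bundle over a closed manifold. Suppose that its principal symbol is positive definite. Then $L^2$ has an orthonormal basis of smooth eigensections of $\mathcal M$, and the eigenvalues tend to $+\infty$.
\end{prop}

\begin{thebibliography}{99}

\bibitem{BE} C. Bachas and J. Estes, \emph{Spin-2 spectrum of defect theories}, JHEP 06 (2011) 005.

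\bibitem{BBW} K. Becker, M. Becker and J. Walcher, \emph{Runaway in the landscape}, arXiv:0706.0514.

\bibitem{BKORV} E. Bergshoeff, R. Kallosh, T. Ort\'{\i}n, D. Roest and A. Van Proeyen, \emph{New formulations of $D=10$ supersymmetry and D8--O8 domain walls}, Class. Quant. Grav. 18 (2001) 3359.

\bibitem{BBH} F. Bertucci, J. Bonifacio and K. Hinterbichler, \emph{Moduli bounds from spin-2 sum rules}, arXiv:2608.05273.

\bibitem{BBM} R. Blumenhagen, M. Brinkmann and A. Makridou, \emph{Quantum log-corrections to swampland conjectures}, arXiv:1910.10185.

\bibitem{Col} \emph{Collapsing Einstein spaces, spectral gaps and scale separation}, arXiv:2612.27348.

\bibitem{CJVXY} T. C. Collins, D. Jafferis, C. Vafa, K. Xu and S.-T. Yau, \emph{On upper bounds in dimension gaps of CFTs}, arXiv:2201.03660.

\bibitem{CJLP} E. Cremmer, B. Julia, H. L\"u and C. N. Pope, \emph{Dualisation of dualities II}, Nucl. Phys. B 535 (1998) 242.

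\bibitem{DT} G. B. De Luca and A. Tomasiello, \emph{Leaps and bounds towards scale separation}, arXiv:2104.12773.

\bibitem{DGKT} O. DeWolfe, A. Giryavets, S. Kachru and W. Taylor, \emph{Type IIA moduli stabilization}, JHEP 07 (2005) 066.

\bibitem{DDP} M. M. Disconzi, M. R. Douglas and V. Pingali, \emph{On the boundedness of effective potentials arising from string compactifications}, arXiv:1206.1885.

\bibitem{Do} M. R. Douglas, \emph{Effective potential and warp factor dynamics}, arXiv:0911.3378.

\bibitem{DoT} M. R. Douglas and G. Torroba, \emph{Kinetic terms in warped compactifications}, arXiv:0805.3700.

\bibitem{DNP} M. J. Duff, B. E. W. Nilsson and C. N. Pope, \emph{Kaluza--Klein supergravity}, Phys. Rep. 130 (1986) 1.

\bibitem{GVV} F. F. Gautason, V. Van Hemelryck and T. Van Riet, \emph{The tension between 10D supergravity and dS uplifts}, arXiv:1810.08518.

\bibitem{GM} S. B. Giddings and A. Maharana, \emph{Dynamics of warped compactifications and the shape of the warped landscape}, arXiv:hep-th/0507158.

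\bibitem{HLZ} K. Hinterbichler, J. Levin and C. Zukowski, \emph{Kaluza--Klein towers on general manifolds}, arXiv:1310.6353.

\bibitem{KKLT} S. Kachru, R. Kallosh, A. Linde and S. P. Trivedi, \emph{de Sitter vacua in string theory}, Phys. Rev. D 68 (2003) 046005.

\bibitem{KRN} H. J. Kim, L. J. Romans and P. van Nieuwenhuizen, \emph{Mass spectrum of chiral ten-dimensional $N=2$ supergravity on $S^5$}, Phys. Rev. D 32 (1985) 389.

\bibitem{LLPS} I. V. Lavrinenko, H. L\"u, C. N. Pope and K. S. Stelle, \emph{Superdualities, brane tensions and massive IIA/IIB duality}, Nucl. Phys. B 555 (1999) 201.

\bibitem{MN} J. Maldacena and C. N\'u\~nez, \emph{Supergravity description of field theories on curved manifolds and a no go theorem}, arXiv:hep-th/0007018.

\bibitem{MS} E. Malek and H. Samtleben, \emph{Kaluza--Klein spectrometry for supergravity}, Phys. Rev. Lett. 124 (2020) 101601.

\bibitem{MV} M. Mirbabayi and G. Villadoro, \emph{How heavy can moduli be?}, arXiv:2603.09817.

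\bibitem{Pe} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{RSS} S. Randjbar-Daemi, A. Salam and J. Strathdee, \emph{Spontaneous compactification in six-dimensional Einstein--Maxwell theory}, Nucl. Phys. B 214 (1983) 491.

\bibitem{SY} S. Sethi and K. Yan, \emph{Massive graviton sum rules in curved spacetimes}, arXiv:2612.38006.

\bibitem{STUD} G. Shiu, G. Torroba, B. Underwood and M. R. Douglas, \emph{Dynamics of warped flux compactifications}, arXiv:0803.3068.

\bibitem{Sh} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\bibitem{Un} B. Underwood, \emph{A breathing mode for warped compactifications}, arXiv:1009.4200.

\bibitem{VZ} T. Van Riet and G. Zoccarato, \emph{Beginners lectures on flux compactifications and related Swampland topics}, arXiv:2305.01722.

\end{thebibliography}

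\end{document}
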